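\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{DML}{Dynamical Mordell--Lang Conjecture}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}

\title{\textbf{Return sets of backward orbits without\\ the Mordell--Lang theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
She Yang used the Mordell--Lang theorem to show that a backward orbit on a
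semiabelian variety returns to a closed subset along finitely many arithmetic
progressions and a very sparse set. We give a short proof that needs only
elementary $p$-adic analysis and a Galois lemma of Boxall, and we find that one
modulus works for all closed subsets.
\end{abstract}

\section{Introduction}

The dynamical Mordell--Lang (DML) conjecture of Ghioca and Tucker \cite{GT09}
predicts the times at which an orbit visits a subvariety.

\begin{DML}
For a self-morphism $f$ of a complex quasi-projective variety $X$, a point
$x\in X(\C)$ and a closed subset $V\subseteq X$, the integers $n\in\N$ with
$f^n(x)\in V$ form a finite union of arithmetic progressions.
\end{DML}

Here $\N=\{0,1,2,\dots\}$, and a single integer counts as a progression. The book
\cite{BGT16} surveys the subject. Two of the known cases are relevant to us.

\begin{enumerate}
\item For group endomorphisms of semiabelian varieties, the conjecture was first
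deduced from the theorems of Faltings and Vojta. A $p$-adic proof that avoids
them is given in \cite{GT09}.
\item For \'etale maps, it is proved by $p$-adic interpolation in
\cite{Bel06,BGT10}.
\end{enumerate}

A \emph{backward orbit} of a point $b_0$ under $f$ is a sequence $(b_n)_{n\geq0}$
with $f(b_{n+1})=b_n$ for all $n$. Xie \cite[Conjecture 1.5*]{Xie18} proposed the
analogue of the DML conjecture for backward orbits of finite maps. Yang
\cite[Proposition 1.10]{Yan26} disproved it on an abelian surface, and showed that
it becomes true on semiabelian varieties once exceptional sets of the following
kind are allowed.

\begin{definition}[{\cite[Definition 1.2]{Yan26}}]
A set $S\subseteq\N$ is \emph{very sparse} if, for every $m\geq1$, its counting
function $\#(S\cap[0,N])$ is $o(\log^{(m)}N)$, where $\log^{(m)}$ denotes the
logarithm iterated $m$ times. A union of a very sparse set and finitely many
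arithmetic progressions is called \emph{almost periodic}.
\end{definition}

Finite sets are very sparse. Very sparse sets are stable under taking subsets and
finite unions, and under the maps $n\mapsto j+Dn$.

\begin{theorem}[{\cite[Theorem 1.7]{Yan26}}]\label{yang}
Let $f$ be a surjective self-morphism of a complex semiabelian variety $X$, and
let $(b_n)$ be a backward orbit under $f$ in $X(\C)$. For every closed subset
$V\subseteq X$, the set $\{n\in\N\mid b_n\in V\}$ is almost periodic.
\end{theorem}

The only earlier proof that we know is Yang's. It starts from McQuillan's
Mordell--Lang theorem for groups of finite rank \cite{McQ95}, and hence from the
work of Faltings and Vojta. It then applies the Skolem--Mahler--Lech theorem and
ends with a study of linear recurrences in $\Q/\Z$. Our proof uses neither of
these two theorems. It yields the following statement, which contains
Theorem~\ref{yang}.

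\begin{theorem}\label{main}
In the situation of Theorem~\ref{yang}, there is an integer $D\geq1$, depending
only on $X$, $f$ and $b_0$, such that for every closed subset $V\subseteq X$ and
every $0\leq j<D$, the set $\{n\in\N\mid b_{j+Dn}\in V\}$ is either very sparse or
equal to $\N$.
\end{theorem}

The idea is that two backward orbits of the same point differ by torsion points.
So we compare the given orbit with one that is rational over $\Q_p$, and we
control the difference by Galois conjugation. The next two propositions describe
the rational orbit and the difference. Recall that $f(x)=\phi(x)+a$ for an isogeny
$\phi\colon X\to X$ and a point $a\in X(\C)$. The words ``for sufficiently
divisible $D$'' mean ``for all positive multiples $D$ of some positive integer''.

\begin{proposition}\label{rational}
Given $X$, $f$ and $b_0$, there are a prime $p$, a field isomorphism
$\C\cong\overline{\Q}_p$ and a model of the algebraic group $X$ over $\Q_p$ with
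the following property. For sufficiently divisible $D$ and all $k\geq D$, the
point $f^k(b_0)$ has a backward orbit $(u_n)$ under $f^D$ that lies in $X(\Q_p)$
and is such that $\{n\in\N\mid u_n\in V\}$ is finite or equal to $\N$ for every
closed subset $V\subseteq X$.
\end{proposition}

\begin{proposition}\label{torsion}
Given $X$ and $\phi$, the following holds for sufficiently divisible $D$. Let
$(t_n)$ be a backward orbit of $0$ under $\phi^D$, and let $\pi\colon X\to Y$ be a
homomorphism of semiabelian varieties. If the points $\pi(t_n)$ have bounded order
for $n$ in a set $S$ that is not very sparse, then $\pi(t_n)=0$ for all $n$.
\end{proposition}

Apart from standard facts on algebraic groups and $p$-adic Lie groups, we quote
only Cassels' embedding theorem and Weierstrass preparation.

The individual tools are not new. Lemma~\ref{boxall}, and its use together with
the stabilizer of $V$, are Boxall's approach to the Manin--Mumford conjecture for
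torsion of prime power order \cite{Box95}. See \cite[Proposition 3 and the final
remark]{Roe05}, where the proof is credited to Coleman, Voloch and Oesterl\'e, and
\cite[Theorem 4.1]{Cor13} for semiabelian varieties. Proposition~\ref{rational} is
the interpolation of \cite{Bel06,GT09,BGT10,Poo14}, evaluated at negative
integers. In Proposition~\ref{torsion}, the lifting by compactness and the
estimate of the dominant term follow \cite[Section 3]{Yan26}, and the gap argument
goes back to \cite{BGKT10}. Our contribution is the splitting of the orbit into a
rational part and a torsion part, which lets Boxall's lemma take the place of the
Mordell--Lang theorem.

Section~\ref{sec2} deduces Theorem~\ref{main} from the two propositions, and
Section~\ref{sec3} proves them.

\medskip
\noindent\textbf{Statement on A.I. use.} This article, including its proofs, was
written by an A.I. system.

\section{Galois conjugates of backward orbits}\label{sec2}

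This section derives Theorem~\ref{main} from Propositions~\ref{rational}
and~\ref{torsion}. We begin with Boxall's lemma, in a form that allows composite
$d$.

\begin{lemma}\label{boxall}
Let $Y$ be a semiabelian variety over a field $K$ of characteristic $0$, and let
$d\geq1$ be an integer with $Y[d^2]\subseteq Y(K)$. Let
$y\in Y(\overline K)\setminus Y(K)$, and suppose that $d^ky\in Y(K)$ for some
$k\geq1$. Then $\sigma y-y\in Y[d]\setminus\{0\}$ for some
$\sigma\in\operatorname{Gal}(\overline K/K)$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $dy\in Y(K)$, any $\sigma$ that moves $y$ will do.
Otherwise, the induction hypothesis for $dy$ gives $\tau$ such that $s=\tau y-y$
satisfies $ds\in Y[d]\setminus\{0\}$. Then $s\in Y[d^2]$ is fixed by $\tau$, so
$\tau^dy-y=ds$. Take $\sigma=\tau^d$.
\end{proof}

We also recall that if $K$ is a finite extension of $\Q_p$, then $Y(K)$ has finite
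torsion. Indeed, $Y$ is an extension of an abelian variety by a torus. The
$K$-points of the abelian variety form a compact group with a torsion-free open
subgroup, and a splitting field of the torus, finite over $K$, contains only
finitely many roots of unity.

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\C$ with $\overline{\Q}_p$ as in Proposition~\ref{rational}, and choose
$D$ for which both propositions hold. Put $d=\deg\phi$, and put $b_{-k}=f^k(b_0)$
for $k\geq1$. Fix $0\leq j<D$ and let $c_n=b_{j+D(n-2)}$. This is a backward orbit
of $f^{2D-j}(b_0)$ under $f^D$. Let $(u_n)$ be the backward orbit of the same point
given by Proposition~\ref{rational}, and write
\[
c_n=u_n+t_n.
\]
Then $(t_n)$ is a backward orbit of $0$ under $\phi^D$. In particular, each $t_n$
is killed by a power of $d$.

For a closed subset $V$, put $S(V)=\{n\in\N\mid c_n\in V\}$. We assume that $S(V)$
is not very sparse, and we must show that $S(V)=\N$. Since $X$ is noetherian, we
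may shrink $V$ until $S(V')$ is very sparse for every closed $V'\subsetneq V$.
Then $V$ is irreducible.

Let $H=\{x\in X\mid V+x=V\}$ and let $\pi\colon X\to Y=X/H$ be the quotient map.
Choose a finite set $\Sigma\subseteq X\setminus H$ with
$\pi(\Sigma)=Y[d]\setminus\{0\}$. For $x\in\Sigma$, the closed set $V\cap(V-x)$ is
smaller than $V$. Hence
\[
S=\{n\in S(V)\mid c_n+x\notin V\text{ for all }x\in\Sigma\}
\]
differs from $S(V)$ by a very sparse set, and so $S$ is not very sparse.

Let $K$ be a finite extension of $\Q_p$ over which $V$, $Y$, $\pi$ and all points
of $Y[d^2]$ are defined. We claim that $\pi(t_n)\in Y(K)$ for $n\in S$. If not,
Lemma~\ref{boxall} gives $\sigma\in\operatorname{Gal}(\overline K/K)$ and
$x\in\Sigma$ with $\pi(\sigma t_n)=\pi(t_n+x)$. As $\sigma$ fixes $u_n$, we obtain
\[
c_n+x\in\sigma c_n+H\subseteq V+H=V,
\]
which is impossible for $n\in S$. This proves the claim.

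Since $Y(K)$ has finite torsion, the points $\pi(t_n)$ with $n\in S$ have bounded
order. By Proposition~\ref{torsion}, we have $t_n\in H$ for all $n$. Therefore
$S(V)=\{n\in\N\mid u_n\in V\}$. This set is infinite, so it equals $\N$ by
Proposition~\ref{rational}.
\end{proof}

\section{Rational and torsion backward orbits}\label{sec3}

It remains to prove the two propositions. For a prime $q$, a function on $\Z_q$ is
called \emph{analytic} if it is given by a power series whose coefficients lie in
a finite extension of $\Q_q$ and tend to $0$. We normalize $|q|=q^{-1}$. By
Weierstrass preparation \cite[Section 5.2.2]{BGR84}, a nonzero analytic function
$F$ satisfies
\begin{equation}\label{weier}
|F(z)|=c\prod_{i=1}^{h}|z-z_i|\qquad(z\in\Z_q)
\end{equation}
for some $c>0$, $h\geq0$ and $z_i\in\overline{\Q}_q$. In particular, $F$ has
finitely many zeros.

First, we construct the rational orbit. We use Cassels' theorem \cite{Cas76}: a
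finitely generated field of characteristic $0$ embeds in $\Q_p$ for infinitely
many $p$, in such a way that finitely many prescribed nonzero elements become
units.

\begin{proof}[Proof of Proposition~\ref{rational}]
Spread $X$ out to a smooth commutative group scheme $\cX$ over a finitely
generated ring $R\subseteq\C$, so that $\phi$ extends to an \'etale endomorphism
and $a,b_0\in\cX(R)$. By Cassels' theorem, $R$ embeds in $\Z_p$ for some odd $p$.
The embedding extends to an isomorphism $\C\cong\overline{\Q}_p$, because both
fields are algebraically closed and have the cardinality of the continuum.

Let $g=\dim X$ and let $U$ be the kernel of $\cX(\Z_p)\to\cX(\F_p)$. Since $p$ is
odd, the exponential of the formal group gives an isomorphism
$E\colon\Z_p^g\to U$, $E(x)=\exp(px)$. Its coordinates are power series whose
coefficients lie in $p\Z_p$ and tend to $0$ \cite[Chapter III, \S7]{Bou89}. We
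have $\phi(E(x))=E(Lx)$, where $L\in\mathrm{GL}_g(\Z_p)$ is the differential of
$\phi$.

For sufficiently divisible $D$, we have $L^D\equiv I\pmod p$, and $f^{2D}=f^D$ on
the finite set $\cX(\F_p)$. Let $k\geq D$ and $u_0=f^k(b_0)$. Then
$f^D(u_0)=u_0+E(v)$ for some $v\in\Z_p^g$, and so
\[
f^D(u_0+E(x))=u_0+E(L^Dx+v)\qquad(x\in\Z_p^g).
\]
Put
\[
\theta(z)=\sum_{i\geq1}\binom{z}{i}(L^D-I)^{i-1}v,\qquad u(z)=u_0+E(\theta(z)).
\]
Since $v_p(i!)\leq(i-1)/2$, the coordinates of $\theta$ are analytic, with
coefficients in $\Z_p$. We have $\theta(0)=0$, and Pascal's rule gives
$\theta(z+1)=L^D\theta(z)+v$. Thus $u(z+1)=f^D(u(z))$, and $u_n=u(-n)$ is a
backward orbit of $u_0$ under $f^D$ in $X(\Q_p)$.

All the points $u(z)$ lie in one residue disc, hence in one affine open subset of
$\cX$. If $G$ is one of the equations of $V$ on that subset, then $G(u(z))$ is
analytic. So if $u_n\in V$ for infinitely many $n$, each $G(u(z))$ vanishes
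identically, and $u_n\in V$ for all $n$.
\end{proof}

Next, we prove the gap estimate that produces the very sparse sets; compare
\cite[Lemma 3.5]{Yan26}.

\begin{lemma}\label{gap}
If $F$ is a nonzero analytic function on $\Z_q$ and $C>0$, then the set
$\{n\in\N\mid|F(n)|\leq Cq^{-n}\}$ is very sparse.
\end{lemma}

\begin{proof}
If $h=0$ in \eqref{weier}, the set is finite. Otherwise it is covered by the $h$
sets $\{n\mid|n-z_i|\leq C'\rho^{-n}\}$, where $\rho=q^{1/h}>1$ and $C'$ is a
constant. Suppose that one of these is infinite, with elements $n_1<n_2<\cdots$.
Then
\[
1/n_{j+1}\leq|n_{j+1}-n_j|\leq C'\rho^{-n_j},
\]
so $n_{j+2}\geq\exp(n_j)$ for large $j$. For each $m$, it follows that at most
$\log^{(m+1)}N+O(1)$ of the $n_j$ lie in $[0,N]$.
\end{proof}

Finally, we treat the torsion orbit.

\begin{proof}[Proof of Proposition~\ref{torsion}]
The torsion subgroup of $X(\C)$ is $H_1(X(\C),\Z)\otimes\Q/\Z\cong(\Q/\Z)^r$, and
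likewise for $Y$. So $\phi^D$ and $\pi$ act on torsion points through integer
matrices. Call the first one $A$; it has nonzero determinant. Each $t_n$ is killed
by a power of $\deg\phi$. It therefore suffices to show, for each of the finitely
many primes $q\mid\deg\phi$, that the $q$-primary part of $\pi(t_n)$ is zero.

Every nonzero integral element of $\overline{\Q}_q$ has a power of the form
$q^k\alpha$ with $k\in\N$ and $|\alpha-1|\leq q^{-2}$. So for sufficiently
divisible $D$, all eigenvalues of $A$ have this form. For such $\alpha$, the
function $\alpha^{-z}=\exp(-z\log\alpha)$ is analytic on $\Z_q$.

Let $s_n\in\Q_q^r$ represent the $q$-primary part of $t_n$. The compact sets
$A^n(s_n+\Z_q^r)$ form a decreasing sequence that starts with $\Z_q^r$. Choose
$\xi$ in their intersection. Then $\xi\in\Z_q^r$, and $A^{-n}\xi$ also represents
the $q$-primary part of $t_n$. For a row $\ell$ of the matrix of $\pi$, put
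\[
w(n)=\ell A^{-n}\xi\qquad(n\in\Z).
\]
We know that $w$ is bounded on $S$ and that $w(n)\in\Z_q$ for $n\leq0$. We must
show that $w(n)\in\Z_q$ for all $n$.

By the Jordan form of $A$, there are analytic functions $F_0,\dots,F_m$ with
\[
w(n)=\sum_{k=0}^{m}q^{-kn}F_k(n)\qquad(n\in\Z).
\]
Take $m\geq0$ as small as possible. If $m\geq1$, then $F_m\neq0$, and
\[
|F_m(n)|=\Bigl|q^{mn}w(n)-\sum_{k<m}q^{(m-k)n}F_k(n)\Bigr|\leq Cq^{-n}
\qquad(n\in S)
\]
for some constant $C$. This contradicts Lemma~\ref{gap}, as $S$ is not very
sparse. Hence $w=F_0$ is $q$-adically continuous. The negative integers are dense
in $\Z_q$, so $w(n)\in\Z_q$ for all $n$.
\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{yang}.

\begin{remark}
The argument applies to any connected commutative algebraic group $X$ over $\C$
and any map $f=\phi+a$ with $\phi$ an isogeny. Indeed, vector groups are
torsion-free, so the torsion of $X(\C)$ is still of the form $(\Q/\Z)^r$ and the
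torsion of $Y(K)$ is still finite. The Mordell--Lang statement itself is false in
this generality, as the integer points of a parabola in $\mathbb{G}_a^2$ show.
\end{remark}

\end{document}
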